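\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{exl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Trefoil obstructions for satellite homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~N.~Miller proved that a pattern does not induce a homomorphism of the topological concordance group if, for some prime $p$ dividing its winding number, the first homology of its $p$-fold branched cover is nonzero and generated by the lifts of the axis. We give a short proof. The companion is always a connected sum of trefoils, and the character is chosen so that no cancellation can occur among its signatures. The same argument applies whenever the linking form is nonzero on some pair of lifts of the axis, and it shows that the image of the satellite map is not closed under addition.
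\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is a knot $P$ in a solid torus. Tying the solid torus into a knot $K$, with zero framing, produces the satellite knot $P(K)$, whose concordance class depends only on $P$ and the concordance class of $K$. Each pattern thus acts on the smooth and topological concordance groups. Hedden predicted that this action respects addition only in the obvious cases.

\begin{conj}[see \cite{HPC21}]
The only homomorphisms of the concordance group induced by patterns are the zero map, the identity, and reversal.
\end{conj}

In the smooth category, the Whitehead pattern \cite{Gom86}, the cables $C_{n,1}$ with $n>1$ \cite{Hed09} and the Mazur pattern \cite{Lev16} are known not to induce homomorphisms. More recently, $d$-invariants have been used to rule out large families \cite{LMPC26}, including every pattern whose winding number is even and not a multiple of $8$ \cite{JKM23}. These methods do not apply in the topological category. There, the first obstruction for \emph{slice} patterns, those with $P(U)$ slice, was found by Miller.

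\begin{theoremalph}[{\cite[Theorem A]{Mil19}}]\label{thm:A}
Let $P$ be a slice pattern with axis $\eta$, and let $p$ be a prime dividing its winding number. If $H_1(\Sigma_p(P(U)))$ is nonzero and is generated by the lifts of $\eta$, then the map induced by $P$ on the topological concordance group is not a homomorphism.
\end{theoremalph}

In Section~\ref{sec:cg} we give a short proof of Theorem~\ref{thm:A}. Like Miller's, it starts from the Casson--Gordon slicing obstruction \cite{CG86} and Litherland's satellite formula \cite{Lit84}. Miller applies these to $P(J)\#P(K)\#-P(J\#K)$, and finds by counting a suitable character that is trivial on the first summand. The other two summands contribute signatures of opposite signs, which could cancel. To prevent this, she constructs two rapidly growing sequences of integers and realizes them as signatures of $J$ and $K$ by a theorem of Cha and Livingston \cite{CL04}. She then compares three multisets of character values, case by case.

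We keep her three-summand knot and the idea of counting, but we take $J=K$ and make the character trivial on the \emph{last} summand. All the companion signatures that remain then have the same sign, and it is enough for one of them to be large. A sum of trefoils achieves this. The realization theorem, the two sequences, the multisets and the case analysis are no longer needed.

A few more lines give a stronger statement. Let $T$ be the left-handed trefoil.

\begin{theoremalph}\label{thm:B}
Let $P$ be a pattern with axis $\eta$, and let $p$ be a prime power dividing its winding number. Suppose that the linking form of $\Sigma_p(P(U))$ is nonzero on some pair of lifts of $\eta$, not necessarily distinct. If $K=\#^N T$ with $N$ sufficiently large, then there is no knot $J$ such that $P(K)\#P(K)$ is topologically concordant to $P(J)$.
\end{theoremalph}

In Section~\ref{sec:ex} we show that, for slice patterns and prime $p$, this hypothesis is equivalent to the condition on metabolizers in Miller's more general obstruction \cite[Proposition 2.2]{Mil19}. So we recover that result too, with a hypothesis that can be read off from the linking form.

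The only other proof of Theorem~\ref{thm:A} that we know of is due to Cha and Kim \cite[Theorem B]{CK24}, and covers winding number zero. They use amenable $L^2$-signatures, and assume only that $\eta$ has nonzero Blanchfield self-pairing. The hypothesis of Theorem~\ref{thm:B} is an analogue of theirs for finite covers. Our techniques have classical precedents. Playing the size of a metabolizer against a piece with small homology underlies the genus bounds of Gilmer \cite{Gil82} and Livingston \cite{Liv04}, and passing to a well-chosen power of a character goes back to Casson and Gordon. Livingston \cite{Liv22} has also applied Casson--Gordon invariants to the knots $P(\#^nK)$, to show that they can span a subgroup of infinite rank.

\section*{Conventions and notation}

Knots are oriented, concordances are locally flat, and $-K$ is the reversed mirror image of $K$. We regard a pattern $P$ as the knot $P(U)$ in the exterior of an unknot $\eta$, the \emph{axis}. The winding number is the linking number of $P(U)$ with $\eta$, and may be zero. We write $\Sigma_p(K)$ for the $p$-fold cyclic branched cover of $K$.

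A \emph{character} is a homomorphism to the unit circle. The trivial character counts as having prime power order. The Tristram--Levine signature $\sigma_K(\omega)$ is the signature of $(1-\omega)V+(1-\overline\omega)V^t$, where $V$ is a Seifert matrix for $K$. It is additive under connected sum, and $\sigma_K(1)=0$.

\section{A Casson--Gordon obstruction}\label{sec:cg}

For a prime power $p$, the group $G=H_1(\Sigma_p(K))$ is finite and carries a nonsingular symmetric linking form with values in $\Q/\Z$. A \emph{metabolizer} is a subgroup $M$ with $M=M^\perp$. Since $|S|\,|S^\perp|=|G|$ for every subgroup $S$, a metabolizer has order $|G|^{1/2}$. We write $-G$ for $G$ with its form negated.

For a character $\chi$ of $G$ of prime power order, let $\sigma(K,\chi)\in\Q$ be the Casson--Gordon signature, which is called $\sigma_1\tau(K,\chi)$ in \cite{CG86}. Connected sum of knots corresponds to orthogonal sum of linking forms, replacing $K$ by $-K$ replaces $G$ by $-G$, and we have \cite{Gil83,Lit84}
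\begin{equation}\label{eq:add}
\sigma(K_1\#K_2,(\chi_1,\chi_2))=\sigma(K_1,\chi_1)+\sigma(K_2,\chi_2),
\qquad \sigma(-K,\chi)=-\sigma(K,\chi).
\end{equation}
The following theorem holds for locally flat slice discs by \cite{FQ90}.

\begin{thm}[\cite{CG86}]\label{thm:cg}
If $L$ is slice and $p$ is a prime power, then $H_1(\Sigma_p(L))$ has a metabolizer $M$, invariant under the deck group, such that $\sigma(L,\chi)=0$ for every character $\chi$ of prime power order that is trivial on $M$.
\end{thm}

Now fix a pattern $P$ and a prime power $p$ dividing its winding number. Put $H=H_1(\Sigma_p(P(U)))$, with linking form $\lambda$. The axis has $p$ closed lifts. Let $z_1,\dots,z_p\in H$ be their classes, and let $Z\le H$ be the subgroup they generate. Both theorems follow from one proposition.

\begin{prop}\label{prop:key}
Let $K=\#^NT$ with $N$ sufficiently large. If $P(K)\#P(K)$ is concordant to $P(J)$ for some knot $J$, then $H\oplus H\oplus -H$ has a metabolizer $M$ such that
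\begin{equation}\label{eq:star}
\text{for all } x,y\in Z \text{ there is } z\in Z \text{ with } (x,y,z)\in M. \tag{$*$}
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Proposition~\ref{prop:key}]
If $P$ induces a homomorphism, the proposition applies with $J=K\#K$. Since $Z=H$, property \eqref{eq:star} gives $|M|\ge |H|^2$. But $|M|=|H|^{3/2}$ and $|H|>1$, a contradiction.
\end{proof}

To prove the proposition we use Litherland's formula, in the case where the degree of the cover divides the winding number.

\begin{thm}[{\cite[Theorem 2]{Lit84}}]\label{thm:lith}
For every knot $K$ there is an identification of $H_1(\Sigma_p(P(K)))$ with $H$, preserving linking forms, under which every character $\psi$ of prime power order satisfies
\[
\sigma(P(K),\psi)=\sigma(P(U),\psi)+\sum_{i=1}^p\sigma_K(\psi(z_i)).
\]
\end{thm}

We also need the signatures of the trefoil. For the Seifert matrix $V=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ of $T$, the matrix $(1-\omega)V+(1-\overline\omega)V^t$ has eigenvalues $s^2\pm s$, where $s=|1-\omega|$. Hence
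\begin{equation}\label{eq:tref}
\sigma_T(\omega)\ge 0 \ \text{ for all }\omega,
\qquad
\sigma_T(\omega)=2 \ \text{ if } |1-\omega|>1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $C$ be the maximum of $|\sigma(P(U),\psi)|$ over the finitely many characters $\psi$ of $H$ of prime power order, and take $N>3C/2$. By assumption $L=P(K)\#P(K)\#-P(J)$ is slice. Identify $H_1(\Sigma_p(L))$ with $H\oplus H\oplus -H$ using Theorem~\ref{thm:lith}, and let $M$ be the metabolizer given by Theorem~\ref{thm:cg}.

Suppose that \eqref{eq:star} fails for some $x,y\in Z$. Then $(x,y,0)$ is nonzero in the quotient of $H\oplus H\oplus -H$ by $M+(0\oplus0\oplus Z)$. This quotient is a sum of cyclic groups of prime power order. Projecting to one of them, we get a character $\chi=(\chi_1,\chi_2,\chi_3)$ of prime power order that is trivial on $M$ and on $0\oplus 0\oplus Z$, but not on $(x,y,0)$.

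Thus $\chi_3(z_i)=1$ for all $i$, while $\omega=\chi_k(z_j)$ has order $d\geq 2$ for some $k\in\{1,2\}$ and some $j$. Replacing $\chi$ by a power, we may assume that $\omega=\exp(2\pi\sqrt{-1}\,\lfloor d/2\rfloor/d)$, so that $|1-\omega|\ge\sqrt3>1$.

Now apply Theorem~\ref{thm:cg}, then \eqref{eq:add} and Theorem~\ref{thm:lith}, and finally \eqref{eq:tref}. The knot $J$ contributes nothing, because $\sigma_J(\chi_3(z_i))=\sigma_J(1)=0$. We obtain
\begin{align*}
0=\sigma(L,\chi)
&=\sigma(P(U),\chi_1)+\sigma(P(U),\chi_2)-\sigma(P(U),\chi_3)
 +N\sum_{i=1}^p\big(\sigma_T(\chi_1(z_i))+\sigma_T(\chi_2(z_i))\big)\\
&\ge -3C+2N>0,
\end{align*}
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. For Theorem~\ref{thm:B} we make the same count in a subquotient of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:key}, it suffices to show that no metabolizer $M$ satisfies \eqref{eq:star}. The form $\lambda$ induces a nonsingular form on $W=Z/(Z\cap Z^\perp)$, and $|W|>1$ by hypothesis. Let $S$ be the image of $M\cap(Z\oplus Z\oplus Z)$ in $W\oplus W\oplus -W$. Then $S\subseteq S^\perp$, so $|S|\le|W|^{3/2}$. But \eqref{eq:star} would give $|S|\ge|W|^2$.
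\end{proof}

\section{Examples of non-homomorphism satellite maps}\label{sec:ex}

Patterns satisfying the hypothesis of Theorem~\ref{thm:A}, with any winding number other than $\pm1$, are constructed in \cite[Section 3]{Mil19}. That paper also treats patterns with $Z\neq H$, by examining metabolizers of $H\oplus H\oplus -H$ one family at a time. With Theorem~\ref{thm:B}, a single value of $\lambda$ suffices.

\begin{exl}
Take $p=2$. The two cases below both have $H=\Z_3\langle x\rangle\oplus\Z_3\langle y\rangle$, and we use the linking forms computed in \cite{Mil19}.
\begin{enumerate}
\item The winding number $2$ pattern of \cite[Example 3.4]{Mil19} has $\lambda=\frac13\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and $z_1=x$, so $\lambda(z_1,z_1)=1/3$.
\item The winding number $0$ patterns of \cite[Remark 4.1]{Mil19} have $\lambda=\frac13\left[\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right]$ and $z_1=x+y$, so $\lambda(z_1,z_1)=-2/3$.
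\end{enumerate}
In each case the image of the satellite map is not a subgroup of the concordance group.
\end{exl}

The same shortcut is available in general. Condition (2) below is the hypothesis of \cite[Proposition 2.2]{Mil19}, written multiplicatively.

\begin{prop}
Let $P$ be a slice pattern and $p$ a prime dividing its winding number. The following are equivalent.
\begin{enumerate}
\item The form $\lambda$ does not vanish on $Z\times Z$.
\item Every invariant metabolizer of $H\oplus H\oplus -H$ lies in the kernel of some character $(\chi_1,\chi_2,\chi_3)$ of prime power order for which the multisets $\{\chi_k(z_i)^{\pm1}\}_{i=1}^p$, $k=1,2,3$, are not all equal.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (2) fails for a metabolizer $M$. Then every character of prime power order that is trivial on $M+(0\oplus0\oplus Z)$ is trivial on $Z\oplus Z\oplus 0$. Hence $Z\oplus Z\oplus0\subseteq M+(0\oplus0\oplus Z)$, which is \eqref{eq:star}. By the proof of Theorem~\ref{thm:B}, (1) fails.

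Conversely, suppose that $Z\subseteq Z^\perp$. Since $P(U)$ is slice, $H$ has an invariant metabolizer $M_0$. The subgroup $M_1=Z+(M_0\cap Z^\perp)$ is invariant, and
\[
M_1^\perp=Z^\perp\cap(M_0+Z)=Z+(M_0\cap Z^\perp)=M_1.
\]
So $M_1\oplus M_1\oplus M_1$ is an invariant metabolizer. Any character trivial on it has $\chi_k(z_i)=1$ for all $k$ and $i$, so (2) fails.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{thm:B} cannot be weakened to $Z\ne0$. Consider the standard genus one Seifert surface for $9_{46}$, which has two unknotted, untwisted bands and Seifert matrix $\left[\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right]$. Let $\eta$ be a meridian of one band. For $p=2$ we have $H\cong\Z_3\oplus\Z_3$ and $Z\cong\Z_3$. However, tying a knot into that band leaves the core of the other band a $0$-framed unknot. So every $P(K)$ is slice, and $P$ induces the zero homomorphism.
\end{rem}

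\begin{thebibliography}{LMPC26}

\bibitem[CG86]{CG86}
A.~J. Casson and C.~McA. Gordon.
Cobordism of classical knots.
In \emph{\`A la recherche de la topologie perdue}, Progr. Math. 62, pages 181--199. Birkh\"auser, 1986.

\bibitem[CK24]{CK24}
J.~C. Cha and T.~Kim.
Iterated satellite operators on the knot concordance group.
arXiv:2402.04629, 2024.

\bibitem[CL04]{CL04}
J.~C. Cha and C.~Livingston.
Knot signature functions are independent.
\emph{Proc. Amer. Math. Soc.}, 132(9):2809--2816, 2004.

\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn.
\emph{Topology of 4-manifolds}.
Princeton University Press, 1990.

\bibitem[Gil82]{Gil82}
P.~M. Gilmer.
On the slice genus of knots.
\emph{Invent. Math.}, 66:191--197, 1982.

\bibitem[Gil83]{Gil83}
P.~M. Gilmer.
Slice knots in $S^3$.
\emph{Quart. J. Math. Oxford Ser. (2)}, 34:305--322, 1983.

\bibitem[Gom86]{Gom86}
R.~E. Gompf.
Smooth concordance of topologically slice knots.
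\emph{Topology}, 25(3):353--373, 1986.

\bibitem[Hed09]{Hed09}
M.~Hedden.
On knot Floer homology and cabling. II.
\emph{Int. Math. Res. Not. IMRN}, (12):2248--2274, 2009.

\bibitem[HPC21]{HPC21}
M.~Hedden and J.~Pinz\'on-Caicedo.
Satellites of infinite rank in the smooth concordance group.
\emph{Invent. Math.}, 225:131--157, 2021.

\bibitem[JKM23]{JKM23}
R.~Johanningsmeier, H.~Kim, and A.~N. Miller.
A partial resolution of Hedden's conjecture on satellite homomorphisms.
arXiv:2308.06890, 2023.

\bibitem[Lev16]{Lev16}
A.~S. Levine.
Nonsurjective satellite operators and piecewise-linear concordance.
\emph{Forum Math. Sigma}, 4:e34, 2016.

\bibitem[LMPC26]{LMPC26}
T.~Lidman, A.~N. Miller, and J.~Pinz\'on-Caicedo.
Linking number obstructions to satellite homomorphisms.
\emph{Quantum Topol.}, 17(2):431--466, 2026.

\bibitem[Lit84]{Lit84}
R.~A. Litherland.
Cobordism of satellite knots.
In \emph{Four-manifold theory (Durham, N.H., 1982)}, Contemp. Math. 35, pages 327--362. Amer. Math. Soc., 1984.

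\bibitem[Liv04]{Liv04}
C.~Livingston.
The concordance genus of knots.
\emph{Algebr. Geom. Topol.}, 4:1--22, 2004.

\bibitem[Liv22]{Liv22}
C.~Livingston.
Rank-expanding satellite operators on the topological knot concordance group.
arXiv:2211.04272, 2022.

\bibitem[Mil19]{Mil19}
A.~N. Miller.
Homomorphism obstructions for satellite maps.
arXiv:1910.03461, 2019. Statement numbers refer to this preprint.

\end{thebibliography}

\end{document}
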